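\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in, right=1in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the strong FKG inequality\\ for multiple events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gladkov's correlation inequality for several increasing events with equal pairwise intersections. Grouping the events by a sign reduces the induction step to the monotonicity of a single event. The same argument applies directly to measures with the FKG property.
\end{abstract}

\section{Introduction}

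The \textit{Harris--Kleitman inequality} \cite{H, Kl} and its extension, the \textit{Fortuin--Kasteleyn--Ginibre} (FKG) \textit{inequality} \cite{FKG}, are basic tools of percolation theory and probabilistic combinatorics, see \cite[Ch.~6]{AS}.

Let $H_n=\{0,1\}^n$ be ordered coordinatewise, with join $\vee$ and meet $\wedge$. A set $U\subseteq H_n$ is \textit{closed upwards} if $x\in U$ and $x\le y$ imply $y\in U$. A probability measure $\mu$ on $H_n$ has the \textit{FKG property} if
$$\mu(x\vee y)\,\mu(x\wedge y)\ge \mu(x)\,\mu(y)\quad\text{for all }x,y\in H_n.$$
The FKG inequality states that every such measure is \textit{positively associated} (PA):
\begin{equation}\label{classic}
\mu(U\cap V)\ge\mu(U)\,\mu(V)\quad\text{for all $U$, $V$ closed upwards.}
\end{equation}
For product measures this is the Harris--Kleitman inequality.

Gladkov \cite{G} strengthened \eqref{classic} to an inequality for $k$ events with equal pairwise intersections, and used it to answer a question of Kahn \cite{Kahn}. We give a new proof of his main theorem (Theorem~\ref{main}), which takes two paragraphs and relies on no other result. We then show that the same proof covers measures with the FKG property (Theorem~\ref{general}).

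We know of two earlier approaches. The proof in \cite{G} conditions on one coordinate and shows that the difference of the two sides is concave in the parameter of that coordinate. To check concavity, it cuts $H_{n-1}$ into $3k+3$ pieces, according to where the two ends of an edge of the cube lie, and expands an inequality in the measures of these pieces. Gladkov and Zimin \cite{GZ} prove a general inequality for functions of two points of the cube that satisfy a four-point condition. On that route one first proves the general inequality, and then checks the condition for the function at hand. Measures with the FKG property are handled in \cite{G} by a further construction, which realizes them as monotone images of product measures. This construction comes from \cite[Footnote~1]{Kahn}, where it is credited to van den Berg.

We keep the conditioning and the use of concavity, which are Gladkov's and follow the usual inductive proof of the Harris--Kleitman inequality. The new idea is to merge the $k$ events into two, according to whether they gain or lose mass when the coordinate is switched on. Concavity then follows from the fact that one closed-upwards set does not lose mass. No subdivision of the cube, case check or representation of FKG measures is needed.

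\section{Strong Harris--Kleitman inequality}

A \textit{product measure} on $H_n$ is the law of $n$ independent Bernoulli variables with arbitrary parameters in $[0,1]$. The following is the main result of \cite{G}.

\begin{theorem}[{\cite[Theorem~2.1]{G}}]\label{main}
Let $k\ge2$, and let
$$H_n=A\sqcup C_1\sqcup\dots\sqcup C_k\sqcup B$$
be a partition in which every $A\cup C_i$ is closed upwards. Then every product measure $\mu$ on $H_n$ satisfies
\begin{equation}\label{strong}
\mu(A)\,\mu(B)\ \ge\ \sum_{i<j}\mu(C_i)\,\mu(C_j).
\end{equation}
\end{theorem}

\begin{remark}\label{unions}
The set $A=(A\cup C_1)\cap(A\cup C_2)$ is closed upwards. Hence so is the union of $A$ with any subfamily of the $C_i$, the empty one included. For $k=2$, inequality \eqref{strong} is a rearrangement of \eqref{classic} with $U=A\cup C_1$ and $V=A\cup C_2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
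For a signed measure $\nu$ on $H_n$, put
$$Q(\nu):=\nu(A)\,\nu(B)-\sum_{i<j}\nu(C_i)\,\nu(C_j).$$
We prove $Q(\mu)\ge0$ by induction on the size of the support of $\mu$. If $\mu$ is a point mass, every term of $Q(\mu)$ is zero. Otherwise some coordinate $x_m$ has $p:=\mu(x_m=1)\in(0,1)$. Let $\mu_0$ and $\mu_1$ be $\mu$ conditioned on $x_m=0$ and on $x_m=1$. These are product measures on $H_n$ with smaller supports, so $Q(\mu_0)\ge0$ and $Q(\mu_1)\ge0$. Put $\delta:=\mu_1-\mu_0$. Since $\mu=(1-p)\mu_0+p\mu_1$ and $Q$ is a quadratic form,
$$Q(\mu)=(1-p)\,Q(\mu_0)+p\,Q(\mu_1)-p(1-p)\,Q(\delta).$$
So it is enough to show that $Q(\delta)\le0$.

Let $P$ be the union of the $C_i$ with $\delta(C_i)\ge0$, and let $N$ be the union of the other $C_i$. The set $A\cup N$ is closed upwards, and raising $x_m$ to $1$ turns a sample of $\mu_0$ into a sample of $\mu_1$. Therefore
\begin{equation}\label{one}
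\delta(A\cup N)\ge0.
\end{equation}
As $\delta(H_n)=0$, the complement satisfies $\delta(B\cup P)\le0$. Thus
$$\delta(A)\ge-\delta(N)\ge0\qquad\text{and}\qquad-\delta(B)\ge\delta(P)\ge0.$$
Multiplying these gives the first inequality in
$$\delta(A)\,\delta(B)\ \le\ \delta(N)\,\delta(P)\ \le\ \sum_{i<j}\delta(C_i)\,\delta(C_j).$$
The second holds because $\delta(N)\,\delta(P)$ is the part of the sum that comes from pairs of opposite signs, and all other terms are nonnegative. Hence $Q(\delta)\le0$.
\end{proof}

\section{FKG and UI measures}

Following Kahn \cite{Kahn}, call a measure on $H_n$ \textit{FUI} if it is the image of a product measure on some $H_r$ under a non-decreasing map $f\colon H_r\to H_n$. Call it \textit{UI} if it is a limit of FUI measures on $H_n$.

\begin{theorem}[{\cite[Proposition~3.1 and Theorem~3.2]{G}}]\label{general}
For every partition as in Theorem~\ref{main}, inequality \eqref{strong} holds if $\mu$ has the FKG property, and also if $\mu$ is UI.
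\end{theorem}

\begin{proof}
The proof of Theorem~\ref{main} used independence twice: to apply the induction hypothesis to $\mu_0$ and $\mu_1$, and to obtain \eqref{one}. Suppose that $\mu$ has the FKG property. Then so do $\mu_0$ and $\mu_1$, because the faces $\{x_m=0\}$ and $\{x_m=1\}$ are closed under $\vee$ and $\wedge$. The classical inequality \eqref{classic} for $U=A\cup N$ and $V=\{x_m=1\}$ gives
$$0\le\mu(U\cap V)-\mu(U)\,\mu(V)=p(1-p)\,\delta(U),$$
which is \eqref{one}. The rest of the proof is unchanged.

If $\mu$ is the image of a product measure under a non-decreasing map $f\colon H_r\to H_n$, apply Theorem~\ref{main} to the partition of $H_r$ into $f^{-1}(A)$, $f^{-1}(C_1),\dots,f^{-1}(C_k)$, $f^{-1}(B)$. This proves \eqref{strong} for FUI measures. It passes to UI measures because $Q$ is continuous.
\end{proof}

\begin{remark}
The proof applies \eqref{classic} to $\mu$ and to its successive conditionings, each time with one of the two events given by a single coordinate. Positive association of $\mu$ alone does not imply \eqref{strong}, as the example in Section~\ref{fixed} shows.
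\end{remark}

\section{Applications}

We close by recalling two consequences of \eqref{strong}, both due to Gladkov \cite{G}.

\subsection{Fixed points of permutations}\label{fixed}

The first one answers \cite[Question~1]{Kahn}.

\begin{corollary}
Some PA measure on $H_3$ is not UI.
\end{corollary}

\begin{proof}
Let $\mu$ be the law of the set $S$ of fixed points of a uniform permutation of $\{1,2,3\}$. This measure is PA by \cite{FDS}. The events $A=\{|S|\ge2\}$, $C_i=\{S=\{i\}\}$ and $B=\{S=\varnothing\}$ have probabilities $\frac16$, $\frac16$ and $\frac13$. So $Q(\mu)=\frac1{18}-\frac1{12}<0$, and $\mu$ is not UI by Theorem~\ref{general}.
\end{proof}

\subsection{Percolation}

Fix vertices $1,2,3$ of a finite graph, and keep each edge independently with its own probability. We name an event by the partition of $\{1,2,3\}$ into connected components. For example, $12|3$ means that $1$ is connected to $2$ but not to $3$.

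\begin{corollary}
The connection probabilities satisfy
$$\mathbf P(123)\,\mathbf P(1|2|3)\ \ge\ \mathbf P(12|3)\,\mathbf P(13|2)+\mathbf P(12|3)\,\mathbf P(1|23)+\mathbf P(13|2)\,\mathbf P(1|23).$$
\end{corollary}

\begin{proof}
Take $A=(123)$ and $B=(1|2|3)$, and let $C_1,C_2,C_3$ be the other three events. Each $A\cup C_i$ says that a given pair of vertices is connected, so it is closed upwards and Theorem~\ref{main} applies.
\end{proof}

\end{document}
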